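\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
\large\bfseries A short proof that the ending lamination space of the
five-punctured sphere is the N\"obeling curve
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

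\begin{abstract}
\noindent We give a short proof, without train tracks, of the theorem of
Hensel and Przytycki that identifies the ending lamination space of the
five-punctured sphere with the N\"obeling curve.
\end{abstract}

\section{Introduction}

Consider a hyperbolic surface $S_{g,p}$ of finite area, orientable of genus
$g$ and with $p$ punctures, where $3g-3+p\geq 2$. Its \emph{curve graph}
$\C$ has a vertex for each simple closed geodesic and an edge for each
disjoint pair of them. This graph is Gromov hyperbolic by Masur--Minsky
\cite{MM}, and Klarreich \cite{Kla} identified its boundary with the
\emph{ending lamination space} $\EL=\EL(S_{g,p})$. The points of $\EL$ are
the minimal filling geodesic laminations. The projective measured
laminations with such a support form a subspace of the sphere $\PML$, and
$\EL$ is topologised as the quotient of this subspace obtained by
forgetting the measure.

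Gabai \cite{G1} showed that $\EL$ is connected and locally path connected,
and Wright \cite{W} has since found a second proof. Hensel and Przytycki
\cite{HP} determined the homeomorphism type of $\EL(S_{0,5})$, and Gabai
\cite{G2} went on to treat all punctured spheres. Our purpose is to give a
simpler proof of the result of \cite{HP}.

\begin{defin}
The \emph{N\"obeling curve} is the subspace of $\R^3$ consisting of the
points with at most one rational coordinate.
\end{defin}

\begin{theorem}[Hensel--Przytycki]\label{main}
The space $\EL(S_{0,5})$ is homeomorphic to the N\"obeling curve.
\end{theorem}

The curve graphs of $S_{0,5}$ and $S_{1,2}$ are isomorphic
\cite[Lemma 2.1(a)]{Luo}, so, as noted in \cite{HP}, this settles one more
case.

\begin{cor}
The space $\EL(S_{1,2})$ is homeomorphic to the N\"obeling curve.
\end{cor}

As in \cite{HP}, we start from the theorems of Masur--Minsky, Klarreich and
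Gabai and check a topological characterisation of the N\"obeling curve. Two
things then have to be proved: that $\EL$ has dimension at most $1$, and
that any sequence of paths can be approximated by a discrete one. In
\cite{HP} both rest on a sequence of partitions of $\PML$ by train tracks,
and the second also requires the inner workings of Gabai's construction of
paths. We replace these by two short arguments.

For the dimension, we look at the geodesics leaving a fixed puncture. Each
ending lamination is disjoint from one or two of them. This makes $\EL$ the
image of a $0$--dimensional subset of a circle under a closed map that is
at most two-to-one, and a theorem of Hurewicz gives the bound.

For the approximation, we use Dehn twists. Twists about disjoint curves
commute, so the images of one compact path connected subset of $\EL$ under
suitable large twists link up into a path that follows any given edge path
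of $\C$. For this it is enough to know that $\EL$ is path connected; it
does not matter how the paths were found.

Several ideas have precedents. The plan of drawing the approximating paths
towards a closed set disjoint from $\EL$ comes from \cite{HP}, where it is
credited to Nag\'orko. Wright \cite{W} uses large twists to push paths
outwards inside the curve graph. Geodesic rays from a puncture describe
points of Gromov boundaries in the work of Pho-On \cite{P} and of
Bavard--Walker \cite{BW}. Dimension bounds for general surfaces were
obtained by Gabai \cite{G2} and Bestvina--Bromberg \cite{BB}; we do not use
them.

\medskip
Section~\ref{sec:nobeling} states the two results we need from general
topology, and Section~\ref{sec:convergence} describes convergence to an
ending lamination. The twisting construction is in Section~\ref{sec:twist}.
In Section~\ref{sec:proof} we compute the dimension and reduce
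Theorem~\ref{main} to the approximation property, which is proved in
Section~\ref{sec:universality}.

\section{The N\"obeling curve}\label{sec:nobeling}

The N\"obeling curve was characterised by Kawamura--Levin--Tymchatyn
\cite{KLT}, and the N\"obeling spaces of all dimensions by Ageev \cite{A},
Levin \cite{L} and Nag\'orko \cite{N}. We use the formulation in terms of
discs, which is the case $n=1$ of the characterisation theorem as stated in
\cite{CZ}.

\begin{theorem}\label{char}
Let $X$ be a connected, locally path connected Polish space of dimension
$1$. If $X$ has the discrete $1$--discs property, then $X$ is homeomorphic
to the N\"obeling curve.
\end{theorem}

Here \emph{Polish} means separable and completely metrisable. We write
$I=[0,1]$.

\begin{defin}\label{discs}
A space $X$ has the \emph{discrete $1$--discs property} if, given an open
cover $\U$ of $X$ and paths $f_1,f_2,\ldots\colon I\to X$, one can find
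paths $g_1,g_2,\ldots\colon I\to X$ such that
\begin{description}
\item[(Approximation)] for all $n$ and $t$, some member of $\U$ contains
both $f_n(t)$ and $g_n(t)$;
\item[(Discreteness)] every point of $X$ has a neighbourhood meeting
$g_n(I)$ for at most one $n$.
\end{description}
\end{defin}

The second result is Hurewicz's theorem on dimension-raising maps.

\begin{theorem}[{\cite[Theorem 1.12.2]{Eng}}]\label{hurewicz}
Let $\psi\colon Z\to X$ be a continuous closed surjection of separable
metrisable spaces. If every fibre of $\psi$ has at most $k$ points, then
$\dim X\leq\dim Z+k-1$.
\end{theorem}

\section{Convergence of laminations}\label{sec:convergence}

From now on $S=S_{0,5}$. A \emph{curve} is a simple closed geodesic, and a
\emph{lamination} is a non-empty compact geodesic lamination. Two geodesics
or laminations \emph{cross} if they have a transverse intersection.

We use the following standard facts (see \cite{CB} and
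\cite[Section 1]{Ham}). Laminations form a compact space in the Hausdorff
topology. Every leaf segment of a Hausdorff limit is a limit of leaf
segments, so crossing is an open condition. Two laminations contained in a
third do not cross. If $\lambda\in\EL$, then every curve crosses $\lambda$,
every half-leaf of $\lambda$ is dense in $\lambda$, and the complementary
regions of $\lambda$ are ideal polygons and once-punctured ideal polygons.

\begin{lemma}\label{contains}
A lamination that does not cross $\lambda\in\EL$ contains $\lambda$.
\end{lemma}

\begin{proof}
A leaf of such a lamination is either a leaf of $\lambda$ or lies in a
complementary region. In the second case it cannot go out a cusp of $S$, so
it goes out a spike of the region and is asymptotic to a half-leaf of
$\lambda$. In both cases its closure contains $\lambda$.
\end{proof}

For laminations $\alpha,\beta$ and $\e>0$ put
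$$e(\alpha,\beta)=\max_{x\in\alpha}\dist_S(x,\beta),\qquad
B(\alpha,\e)=\{\lambda\in\EL : e(\alpha,\lambda)<\e\}.$$
The function $e$ is not symmetric. It satisfies
$e(\alpha,\gamma)\leq e(\alpha,\beta)+e(\beta,\gamma)$, is continuous in
the Hausdorff topology, and vanishes exactly when $\alpha\subset\beta$. By
compactness, $e(\lambda,\alpha_n)\to0$ if and only if every Hausdorff
accumulation point of $(\alpha_n)$ contains $\lambda$. For $\lambda\in\EL$
this is known as coarse Hausdorff convergence.

We quote Klarreich's theorem in the form given by Hamenst\"adt, who also
checks that the coarse Hausdorff topology on $\EL$ is the quotient
topology. Let $\Cb$ be the union of the vertex set of $\C$ and the Gromov
boundary $\partial\C$.

\begin{theorem}[\cite{MM}, \cite{Kla}, {\cite[Section 1]{Ham}}]
\label{klarreich}
The graph $\C$ is connected and Gromov hyperbolic. There is a homeomorphism
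identifying $\EL$ with $\partial\C$, under which a sequence $z_n\in\Cb$
converges to $\lambda\in\EL$ if and only if $e(\lambda,z_n)\to0$.
\end{theorem}

In particular, the sets $B(\lambda,\e)$ form a neighbourhood basis at
$\lambda$ in $\EL$.

\begin{lemma}\label{follow}
Suppose that $\lambda_n\to\lambda$ in $\EL$ and that $\alpha_n$ are
laminations with $e(\alpha_n,\lambda_n)\to0$. Then
$e(\lambda,\alpha_n)\to0$.
\end{lemma}

\begin{proof}
Take any subsequence along which $\alpha_n$ and $\lambda_n$ have Hausdorff
limits $\alpha$ and $L$. Both $\alpha$ and $\lambda$ are contained in $L$,
so they do not cross. By Lemma~\ref{contains}, $\alpha$ contains $\lambda$.
\end{proof}

\begin{cor}\label{avoid}
If $v$ is a curve and $K\subset\EL$ is compact, then
$B(v,\e)\cap K=\emptyset$ for all small $\e$.
\end{cor}

\begin{proof}
Otherwise there is a convergent sequence $\lambda_n\to\lambda$ in $K$ with
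$e(v,\lambda_n)\to0$. Lemma~\ref{follow} gives $\lambda\subset v$, which is
absurd.
\end{proof}

\section{Twisted paths}\label{sec:twist}

The following statement is all that we take from the work of Gabai.

\begin{theorem}[{\cite[Theorem 0.1]{G1}}]\label{gabai}
The space $\EL$ is path connected and locally path connected.
\end{theorem}

An \emph{edge path} is a finite sequence of curves in which consecutive
terms are equal or disjoint. A \emph{subdivision} $I_1,\dots,I_m$ of $I$
consists of consecutive non-degenerate closed intervals with union $I$. The
aim of this section is to turn edge paths into paths in $\EL$.

\begin{prop}\label{push}
Let $v_1,\dots,v_m$ be an edge path, let $I_1,\dots,I_m$ be a subdivision
of $I$, and let $\e>0$. There is a path $g\colon I\to\EL$ with
$g(I_i)\subset B(v_i,\e)$ for all $i$.
\end{prop}

We first recall some facts about the space $\ML$ of measured laminations
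(see \cite{FLP,PH}). Its topology is that of convergence of the
intersection numbers $i(\cdot,c)$ with all curves $c$. Weighted curves are
dense in $\ML$, and the elements of length one form a compact set. Every
ending lamination is the support of an element of $\ML$. If
$\mu_n\to\mu\neq0$, then $e(\supp\mu,\supp\mu_n)\to0$, because a
transversal with positive $\mu$--measure eventually has positive
$\mu_n$--measure.

Let $T_v$ be the left Dehn twist about a curve $v$. It acts by
homeomorphisms on $\ML$ and $\EL$. For equal or disjoint curves $u,v$,
integers $j,k\geq0$, a curve $c$ and $\mu\in\ML$, we have
\begin{equation}\label{twistineq}
\bigl|\,i(T_v^kT_u^j\mu,c)-k\,i(\mu,v)\,i(v,c)-j\,i(\mu,u)\,i(u,c)\,\bigr|
\leq i(\mu,c).
\end{equation}
This is \cite[Proposition 3.4]{FM} when $\mu$ is a curve, and it extends to
$\ML$ by homogeneity and continuity.

\begin{lemma}\label{twist}
Let $u,v$ be equal or disjoint curves, let $K\subset\EL$ be compact, and
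let $\e>0$. For all sufficiently large $k$ we have
$$T_v^kT_u^j(K)\subset B(v,\e)\qquad\text{for all } 0\leq j\leq k.$$
\end{lemma}

\begin{proof}
Otherwise there are $k_n\to\infty$, $0\leq j_n\leq k_n$ and
$\lambda_n\in K$ with $e(v,h_n\lambda_n)\geq\e$, where
$h_n=T_v^{k_n}T_u^{j_n}$. Choose $\mu_n\in\ML$ of length one with support
$\lambda_n$. Pass to a subsequence so that $\lambda_n\to\lambda$ in $K$,
$\mu_n\to\mu\neq0$ and $j_n/k_n\to s$. Since $e(\supp\mu,\lambda_n)\to0$,
Lemma~\ref{follow} shows that $\supp\mu$ contains $\lambda$. Hence
$i(\mu,v)>0$. Dividing \eqref{twistineq} by $k_n$, we obtain
$$\frac{1}{k_n}\,h_n\mu_n\longrightarrow i(\mu,v)\,v+s\,i(\mu,u)\,u
\qquad\text{in }\ML.$$
The support of the limit contains $v$. Thus $e(v,h_n\lambda_n)\to0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{push}]
Put $v_0=v_1$, $v_{m+1}=v_m$ and $T_i=T_{v_i}$. Fix $\lambda\in\EL$. By
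Theorem~\ref{gabai} we can join $\lambda$ to each $T_i\lambda$ by a path.
The union $K$ of these finitely many paths is compact and path connected.
By Lemma~\ref{twist} there is $k$ such that, for each $1\leq i\leq m$, the
set
$$P_i=T_i^k\Bigl(\,\bigcup_{j=0}^kT_{i-1}^j(K)\ \cup\
\bigcup_{j=0}^kT_{i+1}^j(K)\Bigr)$$
is contained in $B(v_i,\e)$.

For $T=T_{i\pm1}$, the sets $T^j(K)$ and $T^{j+1}(K)$ share the point
$T^{j+1}\lambda$. So each of the two unions is path connected. Both contain
$K$, and hence $P_i$ is path connected.

For $0\leq i\leq m$ put $\lambda_i=T_i^kT_{i+1}^k\lambda$. The set $P_i$
contains $\lambda_i$. It also contains $\lambda_{i-1}$, because $T_{i-1}$
and $T_i$ commute. Define $g$ on $I_i$ to be a path in $P_i$ from
$\lambda_{i-1}$ to $\lambda_i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We check the hypotheses of Theorem~\ref{char}. The space $\EL$ is
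separable, being a continuous image of a subspace of $\PML$. It is
completely metrisable by Theorem~\ref{klarreich}, since visual metrics on a
Gromov boundary are complete \cite[Proposition 6.2]{BS}. It is connected
and locally path connected by Theorem~\ref{gabai}. Being connected and not
a single point, it has dimension at least $1$.

\begin{prop}\label{dimension}
The dimension of $\EL$ is at most $1$.
\end{prop}

\begin{proof}
Fix a puncture and a small embedded horocycle $H$ around it. For
$\theta\in H$ let $\ell_\theta$ be the complete geodesic that comes out of
the puncture and passes through $\theta$ orthogonally to $H$. Let
$Z\subset H$ be the set of $\theta$ for which $\ell_\theta$ is disjoint
from some ending lamination.

Let $\lambda\in\EL$. The complementary region of $\lambda$ around our
puncture is a once-punctured ideal $k$--gon for some $k\geq1$. Exactly $k$
of the geodesics $\ell_\theta$ are disjoint from $\lambda$, one going out
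each spike. They cut the region into $k$ ideal triangles, so its area is
$k\pi$. Likewise, the regions around the other four punctures have area at
least $\pi$ each. Since $S$ has area $6\pi$, we get $k\leq2$.

Each of these $k$ geodesics is asymptotic to a half-leaf of $\lambda$, so
its forward accumulation set is $\lambda$. Sending $\theta$ to the forward
accumulation set of $\ell_\theta$ therefore defines a surjection
$$\psi\colon Z\to\EL$$
whose fibres have at most two points. The parameters $\theta$ for which
$\ell_\theta$ ends in a cusp are dense in $H$ and lie outside $Z$. Hence
$\dim Z=0$. By Theorem~\ref{hurewicz}, it remains to show that $\psi$ is
continuous and closed.

Suppose that $\theta_n\in Z$ converge to $\theta\in H$, and let $L$ be any
Hausdorff accumulation point of $(\psi(\theta_n))$. Since $\ell_{\theta_n}$
is disjoint from $\psi(\theta_n)$, the geodesic $\ell_\theta$ does not
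cross $L$.

If $\theta\in Z$, then every leaf segment of $\psi(\theta)$ is a limit of
segments of $\ell_\theta$. So $\psi(\theta)$ does not cross $L$ either, and
$L$ contains $\psi(\theta)$ by Lemma~\ref{contains}. Thus
$\psi(\theta_n)\to\psi(\theta)$, and $\psi$ is continuous.

Now let $F$ be closed in $Z$, and suppose that $\theta_n\in F$ and
$\psi(\theta_n)\to\lambda\in\EL$. Passing to a subsequence, we may assume
that $\theta_n\to\theta\in H$. With $L$ as above we have
$\lambda\subset L$, so $\ell_\theta$ does not cross $\lambda$. It is not a
leaf of $\lambda$, since it comes out of a cusp. Hence it is disjoint from
$\lambda$, which means that $\theta\in Z$ and $\psi(\theta)=\lambda$. As
$F$ is closed in $Z$, we get $\theta\in F$ and $\lambda\in\psi(F)$. Thus
$\psi$ is closed.
\end{proof}

\begin{rem}
On any $S_{g,p}$ with $p\geq1$ and $3g-3+p\geq2$, the same area count gives
$k\leq4g+p-3$. This recovers the known bound $\dim\EL(S_{g,p})\leq4g+p-4$
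(see \cite{G2,BB}).
\end{rem}

Only one hypothesis of Theorem~\ref{char} is left. Theorem~\ref{main}
therefore follows from the next proposition.

\begin{prop}\label{universal}
The space $\EL$ has the discrete $1$--discs property.
\end{prop}

\section{Universality}\label{sec:universality}

To prove Proposition~\ref{universal}, we replace the given paths by edge
paths that stay away from $\partial\C$, and then return to $\EL$ using
Proposition~\ref{push}. The first step is an exercise in hyperbolic
geometry.

\begin{lemma}\label{edgepaths}
For every open cover $\U$ of $\EL$ there is a set $A$ of curves with the
following properties.
\begin{enumerate}[(i)]
\item No sequence in $A$ converges to a point of $\EL$.
\item For every path $f\colon I\to\EL$ there are an edge path
$v_1,\dots,v_m$ in $A$, a subdivision $I_1,\dots,I_m$ of $I$ and $\e>0$,
such that each set $f(I_i)\cup B(v_i,\e)$ is contained in a member of $\U$.
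\end{enumerate}
\end{lemma}

\begin{proof}
Fix a base vertex $o$ of $\C$. Write $|c|=d(o,c)$, and let
$(c|c')=\frac12(|c|+|c'|-d(c,c'))$ be the Gromov product, extended to $\Cb$
as usual (see \cite[Chapter III.H.3]{BH}). There is an integer
$\delta\geq1$ with
\begin{equation}\label{hyp}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta\qquad\text{for all }x,y,z\in\Cb.
\end{equation}
We have $(c|z)\leq|c|$ for every curve $c$, and $z_n\to\lambda\in\EL$ if
and only if $(z_n|\lambda)\to\infty$.

\medskip\noindent\emph{The depth function.}
For $U\in\U$, let $\widehat U$ be the set of $z\in\Cb$ such that
$B(z,\e)\subset U$ for some $\e>0$. Note that
$\widehat U\cap\EL\subset U$. If $\lambda\in U$, then
$B(\lambda,2\e)\subset U$ for some $\e$, and by the triangle inequality
$\widehat U$ contains every $z$ with $e(\lambda,z)<\e$. By
Theorem~\ref{klarreich}, it thus contains every $z$ with $(z|\lambda)$
large enough. So we can define $r(\lambda)$ as the least integer $r\geq0$
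for which
$$\{z\in\Cb : (z|\lambda)\geq r\}\subset\widehat U
\quad\text{for some }U\in\U.$$
From \eqref{hyp} we get
\begin{equation}\label{depth}
(\lambda|\lambda')\geq r(\lambda)+\delta\quad\Longrightarrow\quad
r(\lambda')\leq r(\lambda)+\delta.
\end{equation}
In particular, $r$ is locally bounded on $\EL$. Let $A$ be the set of
curves $v$ for which there is $\lambda\in\EL$ with
\begin{equation}\label{defA}
(v|\lambda)\geq r(\lambda)\qquad\text{and}\qquad
|v|\leq2r(\lambda)+11\delta.
\end{equation}

\medskip\noindent\emph{Property (i).}
Suppose that $v_n\in A$ converge to $\lambda\in\EL$, and choose $\lambda_n$
for $v_n$ as in \eqref{defA}. Then $|v_n|\to\infty$, so
$r(\lambda_n)\to\infty$, and so $(v_n|\lambda_n)\to\infty$. By \eqref{hyp}
we get $\lambda_n\to\lambda$. This contradicts the local boundedness of
$r$.

\medskip\noindent\emph{Property (ii).}
Let $R$ be an upper bound for $r$ on the compact set $f(I)$. By uniform
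continuity of $f$ in a visual metric, there are $0=t_0<\dots<t_l=1$ such
that $(f(s)|f(t))\geq R+3\delta$ whenever $s,t\in[t_j,t_{j+1}]$. Put
$\lambda_j=f(t_j)$ and $r_j=r(\lambda_j)$. By \eqref{depth} we have
$|r_j-r_{j+1}|\leq\delta$.

Choose a curve $c'_j$ with $(c'_j|\lambda_j)\geq r_j+5\delta$. On a
geodesic from $o$ to $c'_j$ take the vertex $c_j$ with
$|c_j|=r_j+5\delta$. Since $(c_j|c'_j)=|c_j|$, inequality \eqref{hyp} gives
$(c_j|\lambda_j)\geq r_j+4\delta$. Applying \eqref{hyp} twice along the
chain $c_j,\lambda_j,\lambda_{j+1},c_{j+1}$, we obtain
$(c_j|c_{j+1})\geq r_j+\delta$.

Let $\gamma_j$ be a geodesic from $c_j$ to $c_{j+1}$. By the triangle
inequality, each vertex $v$ of $\gamma_j$ satisfies
$$(v|c_j)\geq(c_{j+1}|c_j)\geq r_j+\delta,\qquad
|v|\leq|c_j|+|c_{j+1}|\leq2r_j+11\delta.$$
One more use of \eqref{hyp} gives $(v|\lambda_j)\geq r_j$, so $v\in A$.
Moreover, by the definition of $r_j$, a single set $\widehat U$ contains
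both $f([t_j,t_{j+1}])$ and all the vertices of $\gamma_j$.

List the vertices of $\gamma_0,\dots,\gamma_{l-1}$ in order, keeping both
endpoints of each $\gamma_j$, and cut $[t_j,t_{j+1}]$ into as many
intervals as $\gamma_j$ has vertices. This gives the edge path and the
subdivision. Since there are finitely many vertices, one $\e$ works for all
of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{universal}]
Let $\U$ and $f_1,f_2,\ldots$ be as in Definition~\ref{discs}, and let $A$
be given by Lemma~\ref{edgepaths}. We construct the paths $g_n$ one at a
time. Apply Lemma~\ref{edgepaths}(ii) to $f_n$ to obtain $v_i$, $I_i$ and
$\e$. Decrease $\e$ so that $\e\leq\frac1n$ and so that each $B(v_i,\e)$ is
disjoint from $g_1(I)\cup\dots\cup g_{n-1}(I)$; this is possible by
Corollary~\ref{avoid}. Proposition~\ref{push} provides a path $g_n$ with
$g_n(I_i)\subset B(v_i,\e)$ for all $i$. Then (Approximation) holds, and
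the compact sets $g_n(I)$ are pairwise disjoint.

For (Discreteness) it is now enough to show that each $\lambda\in\EL$ has a
neighbourhood meeting only finitely many of the sets $g_n(I)$. If this
fails, there are $n_k\to\infty$ and $\lambda_k\in g_{n_k}(I)$ with
$\lambda_k\to\lambda$. By construction there are curves $w_k\in A$ with
$e(w_k,\lambda_k)<1/n_k$. By Lemma~\ref{follow} and
Theorem~\ref{klarreich}, the curves $w_k$ converge to $\lambda$. This
contradicts Lemma~\ref{edgepaths}(i).
\end{proof}

\end{document}
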